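\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\title{A short asymptotic enumeration of generalized $BCI$ lambda-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $BCI(p)$-term is a closed lambda-term in which every abstraction binds exactly $p$ occurrences of
its variable. For $p\ge2$ the asymptotic number of these terms was found by Bodini, Gardy,
Gittenberger and Jacquot. We give a short self-contained proof of their theorem which does not use
generating functions. The recurrence for the counting sequence is obtained by inserting one leaf at
a time, and a single inequality controls its quadratic part for all sizes and all $p\ge2$. The
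argument also shows that the quadratic part contributes a constant factor $1+\Theta(1/(p4^p))$,
which sharpens the original estimate $1+O(1/(pe^p))$.
\end{abstract}

\section{Introduction}

Lambda-terms are a basic model of functional programs, and counting them is the first step towards
describing a typical program of large size. They are built from variables by \emph{application}
$(S*T)$ and \emph{abstraction} $\lambda x.T$, the latter binding the free occurrences of $x$ in
$T$. A term without free variables is \emph{closed}. Every variable occurrence, application and
abstraction contributes one to the \emph{size}, and terms which differ only in the names of bound
variables are identified.

This note is about $BCI(p)$-terms, the closed terms in which each abstraction binds exactly $p$
occurrences. The main theorem of Bodini, Gardy, Gittenberger and Jacquot \cite{BGGJ13} (Theorem~2
in the arXiv version) says that for $p\ge 2$ the number of such terms of size $(2p+1)n-1$ is
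asymptotically
\[
a_pB_p\,\beta_p^{n-1}n^{\gamma_p}(n-1)!^p,
\]
where $B_p$, $\beta_p$, $\gamma_p$ are explicit and $a_p=1+O(1/(pe^p))$ as $p\to\infty$. Our purpose
is to prove this with one bijection, one inequality and one induction.

Section~\ref{notation} describes terms as trees. In Section~\ref{recsec} we count terms with free
leaves and deduce a quadratic recurrence for the closed ones. Section~\ref{bcisec} compares this
recurrence with its linear part and proves the theorem, and Section~\ref{concl} comments on the
scope of the argument.

The proof in \cite{BGGJ13}, the only one for general $p$ that we know of, inserts all $p$
occurrences of a variable simultaneously, by replacing edges with sequences of binary trees. This
leads to a differential equation of order $p$ whose coefficients are multinomial sums, and these
sums have to be evaluated. The quadratic term is then handled by estimates for Cauchy products of
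rapidly growing sequences, and the bound on $a_p$ needs a further analysis of two infinite products.
Here the coefficient of the recurrence appears directly as a product, and the existence of $a_p$ and
its bound come from the same induction. The recurrence itself, and the idea of comparing it with its
linear part, are due to \cite{BGGJ13}. Such a comparison is also used for the larger class of
$BCK(p)$-terms by Bodini and Gittenberger \cite{BG14} and by Bodini \cite{Bo26a}.

Leaf insertion is R\'emy's procedure for binary trees \cite{Re85}. For $p=1$, a case whose
asymptotics were found by Bodini, Gardy and Jacquot \cite{BGJ13}, it was applied to lambda-terms by
Grygiel, Idziak and Zaionc \cite[Sec.~6.1]{GIZ13}. Bodini \cite[Sec.~2]{Bo26b} states it for $p=1$
and any number of free leaves; Lemma~\ref{insertion} below is that identity, with the same proof,
for arbitrary $p$. For $p=2$ the recurrence also governs the moments of the centre of mass of the
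integrated super-Brownian excursion, and Janson and Chassaing \cite{JC04} determined its asymptotics
in that setting. Showing that a normalized solution is monotone and bounded is a standard device for
such recurrences. What we add is the inequality of Lemma~\ref{key}, which makes this device work
uniformly in $p$, with no splitting of sums and no initial cases to compute.

\section{Notation and basic facts}\label{notation}

As in \cite{BGGJ13}, we identify a term with its syntax tree. This is a rooted plane tree whose
leaves, unary nodes and binary nodes stand for variables, abstractions and applications. Bindings
are recorded by \emph{pointers}. Each pointer goes from a unary node to a leaf below it, and a leaf
receives at most one pointer. A leaf which receives none is \emph{free}; free leaves carry no names.
The size is the number of nodes.

\begin{definition}
Let $p\ge1$. A \emph{$p$-term} is such a tree in which exactly $p$ pointers leave every unary node.
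We write $t_{n,k}$ for the number of $p$-terms with $n$ unary nodes and $k$ free leaves. A
\emph{$BCI(p)$-term} is a $p$-term without free leaves, and we put $\phi_n=t_{n,0}$ for $n\ge1$.
\end{definition}

\begin{fact}\label{size}
A term counted by $t_{n,k}$ has $pn+k$ leaves and hence $pn+k-1$ binary nodes, so its size is
$(2p+1)n+2k-1$. In particular, $\phi_n$ is the number of $BCI(p)$-terms of size $(2p+1)n-1$, and no
other sizes occur.
\end{fact}

\begin{fact}\label{catalan}
A term without unary nodes is a binary tree. Thus $t_{0,p}$ is the Catalan number
$C_{p-1}=\frac{(2p-2)!}{p!\,(p-1)!}$.
\end{fact}

\section{The recurrence relation for $BCI(p)$-terms}\label{recsec}

We first remove the dependence on the number of free leaves.

\begin{lemma}\label{insertion}
For $n\ge1$ and $k\ge0$ we have
\[
(k+1)\,t_{n,k+1}=2\bigl((2p+1)n+2k-1\bigr)\,t_{n,k}.
\]
\end{lemma}

\begin{proof}
By Fact~\ref{size}, the right-hand side counts the terms with $n$ unary nodes and $k$ free leaves,
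together with a node $v$ and a side (left or right). Put a new binary node in the place of $v$. Give
it a new marked free leaf as its child on the chosen side, and $v$ as its other child. The result is
a term with $k+1$ free leaves, one of them marked, and these are counted by the left-hand side.

Conversely, the marked free leaf of such a term is not the root, because $n\ge1$. Its parent is not
unary, because every unary node has a bound leaf below it. So the marked leaf has a sibling $v$.
Record its side, delete it and its parent, and move $v$ to the place of the parent. Both operations
preserve all pointers and the ancestor relation among the other nodes, and they are inverse to each
other.
\end{proof}

\begin{prop}\label{recurrence}
We have $\phi_1=C_{p-1}$ and, for $n\ge2$,
\begin{equation}\label{rec}
\phi_n=Q_p(n-1)\,\phi_{n-1}+\sum_{i=1}^{n-1}\phi_i\phi_{n-i},
\qquad\text{where}\qquad
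Q_p(n)=\frac{2^p}{p!}\prod_{k=0}^{p-1}\bigl((2p+1)n+2k-1\bigr).
\end{equation}
\end{prop}

\begin{proof}
Consider a $BCI(p)$-term with $n\ge1$ unary nodes. If its root is binary, it is an ordered pair of
$BCI(p)$-terms with $n$ unary nodes in total, which gives the sum (empty for $n=1$). If its root is
unary, deleting the root leaves an arbitrary $p$-term with $n-1$ unary nodes and $p$ free leaves.
This deletion is reversible, since the root has to point to all of these leaves. It therefore
remains to find $t_{n-1,p}$. For $n=1$ this is Fact~\ref{catalan}. For $n\ge2$,
Lemma~\ref{insertion} with $k=0,\dots,p-1$ gives $t_{n-1,p}=Q_p(n-1)\,t_{n-1,0}$.
\end{proof}

For example, $Q_2(n)=2(25n^2-1)$, and for $p=2$ the sequence begins $1,\,49,\,9800,\,4412401$.

\section{The asymptotic number of $BCI(p)$-terms}\label{bcisec}

From now on let $p\ge2$. Without its quadratic part, the recurrence \eqref{rec} has the solution
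\[
\ell_n=C_{p-1}\prod_{j=1}^{n-1}Q_p(j).
\]
Since $Q_p(1)=4^p\,\frac{(2p-1)!}{p!\,(p-1)!}=(2p-1)4^p\,C_{p-1}$, we have
\begin{equation}\label{delta}
\delta_p:=\frac{\ell_1^2}{\ell_2}=\frac{\ell_1}{Q_p(1)}=\frac1{(2p-1)4^p}\le\frac1{48}.
\end{equation}
The next inequality is all we need to know about the quadratic part.

\begin{lemma}\label{key}
For all $i,j\ge1$,
\[
\frac{\ell_i\ell_j}{\ell_{i+j}}\le\frac{\delta_p}{i^2j^2}.
\]
\end{lemma}

\begin{proof}
The factors $k=0$ and $k=1$ of $Q_p(n)$ have the product $(2p+1)^2n^2-1$, and any further factors
are positive and increasing. Hence $Q_p(n)/n^2$ increases for $n\ge1$, and so
\[
\frac{\ell_{i+j}}{\ell_i\ell_j}
=\frac{Q_p(i)}{\ell_1}\prod_{s=1}^{j-1}\frac{Q_p(s+i)}{Q_p(s)}
\ge\frac{i^2Q_p(1)}{\ell_1}\prod_{s=1}^{j-1}\frac{(s+1)^2}{s^2}
=\frac{i^2j^2}{\delta_p}.\qedhere
\]
\end{proof}

The sequence $\ell_n$ is evaluated by the classical formula (see \cite[\S5.11(iii)]{DLMF})
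\begin{equation}\label{gauss}
\prod_{j=1}^{n-1}(j+c)=\frac{\Gamma(n+c)}{\Gamma(1+c)}
=\frac{(n-1)!\,n^c}{\Gamma(1+c)}\left(1+O\left(\frac1n\right)\right),
\end{equation}
valid for fixed $c>-1$ as $n\to\infty$.

\begin{prop}\label{linear}
For fixed $p$ and $n\to\infty$ we have
$\ell_n=B_p\,\beta_p^{n-1}n^{\gamma_p}(n-1)!^p\,(1+O(1/n))$, where
\begin{equation}\label{constants}
B_p=C_{p-1}\prod_{k=0}^{p-1}\frac1{\Gamma\left(1+\frac{2k-1}{2p+1}\right)},\qquad
\beta_p=\frac{(4p+2)^p}{p!},\qquad \gamma_p=\frac{p(p-2)}{2p+1}.
\end{equation}
\end{prop}

\begin{proof}
With $c_k=\frac{2k-1}{2p+1}$ we have $Q_p(j)=\beta_p\prod_{k=0}^{p-1}(j+c_k)$. Apply \eqref{gauss}
to each $c_k$ and use $c_0+\dots+c_{p-1}=\gamma_p$.
\end{proof}

These are the constants of \cite{BGGJ13}, where the factors of $B_p$ are listed in the reverse
order.

\begin{theorem}\label{main}
Let $p\ge2$. As $n\to\infty$, the number of $BCI(p)$-terms of size $(2p+1)n-1$ satisfies
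\[
\phi_n\sim A_p\,\beta_p^{n-1}n^{\gamma_p}(n-1)!^p,\qquad A_p=a_pB_p,
\]
with $B_p$, $\beta_p$, $\gamma_p$ given by \eqref{constants} and a constant $a_p$ such that
\[
1+\frac1{(2p-1)4^p}\le a_p\le 1+\frac{16}{(2p-1)4^p}.
\]
In particular, $a_p=1+O(1/(pe^p))$ as $p\to\infty$.
\end{theorem}

\begin{proof}
Put $r_n=\phi_n/\ell_n$, so that $r_1=1$. Dividing \eqref{rec} by $\ell_n=Q_p(n-1)\ell_{n-1}$ gives
$r_n-r_{n-1}=\sum_{i=1}^{n-1}\phi_i\phi_{n-i}/\ell_n$. Thus $(r_n)$ is increasing, and summation
yields
\begin{equation}\label{sum}
r_n=1+\sum_{\substack{i,j\ge1\\ i+j\le n}}r_ir_j\,\frac{\ell_i\ell_j}{\ell_{i+j}}.
\end{equation}
Only $r_1,\dots,r_{n-1}$ occur on the right. If they are all at most $2$, then Lemma~\ref{key} and
\eqref{delta} give
\[
r_n\le1+4\delta_p\Bigl(\sum_{i\ge1}\frac1{i^2}\Bigr)^2\le1+16\delta_p<2.
\]
By induction this holds for every $n$. Therefore $r_n$ increases to a limit $a_p$, which lies
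between $r_2=1+\delta_p$ and $1+16\delta_p$. Now $\phi_n\sim a_p\ell_n$, and
Proposition~\ref{linear} finishes the proof.
\end{proof}

The proof is complete at this point. The two remarks below recover the supplementary estimates of
\cite{BGGJ13}.

\begin{remark}
Letting $n\to\infty$ in \eqref{sum} gives the series
$a_p=1+\sum_{i,j\ge1}\phi_i\phi_j/\ell_{i+j}$. If $i+j>n$, then one of $i,j$ exceeds $n/2$. Hence
\[
0\le a_p-r_n\le4\delta_p\sum_{i+j>n}\frac1{i^2j^2}\le16\delta_p\sum_{i>n/2}\frac1{i^2}
=O\left(\frac{\delta_p}n\right),
\]
and the relative error in Theorem~\ref{main} is $O(1/n)$.
\end{remark}

\begin{remark}
For the behaviour of $B_p$ as $p\to\infty$, put $h=2/(2p+1)$. The numbers $1+c_k$ are the midpoints
of $p$ consecutive intervals of length $h$ covering $[1-h,\,2-3h/2]$. The function $\log\Gamma$ is
smooth on $[1/2,2]$ and vanishes at $1$ and $2$, so the midpoint rule gives
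\[
h\sum_{k=0}^{p-1}\log\Gamma(1+c_k)=\int_1^2\log\Gamma(x)\,dx+O(h^2).
\]
By Raabe's formula the integral equals $\log\sqrt{2\pi}-1$. Thus
$B_p=C_{p-1}\bigl(e/\sqrt{2\pi}\,\bigr)^{p+1/2}(1+O(1/p))$.
\end{remark}

\section{Conclusion and outlook}\label{concl}

The comparison of $\phi_n$ with $\ell_n$ used only two properties of \eqref{rec}: the quotient
$Q_p(n)/n^2$ is positive and nondecreasing, and $0<\phi_1/Q_p(1)\le1/16$. It applies without change
to every recurrence of this shape with these two properties.

The first property is where $p\ge2$ enters, and this restriction is necessary. For $p=1$ we have
$Q_1(n)=6n-2$. The two outer terms of the sum in \eqref{rec} then give
$r_n-r_{n-1}\ge2/Q_1(n-1)$ for $n\ge3$, so $r_n$ is unbounded.

The count in Lemma~\ref{insertion} relies on every abstraction binding at least one leaf. This fails
for $BCK(p)$-terms, where an abstraction binds at most $p$ leaves and possibly none. Their
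enumeration in \cite{Bo26a} uses Borel transforms and the saddle point method, and it would be
interesting to know whether an elementary treatment exists there too.

\end{document}
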